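\documentclass[a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem*{oss}{Remark}
\newtheorem*{nota}{Notation}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\z}{\zeta}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Ramification groups of radical extensions]{A direct computation of the ramification groups of radical extensions of $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Viviani's description of the higher ramification groups of $\Q(\z_m,\sqrt[m]{a})/\Q$ for odd $m$. Every normal subgroup of the local Galois group is the product of its two projections, and for a ramification group each projection is given by Herbrand's theorem. The formulas for the Artin conductors and the discriminant follow.
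\end{abstract}

\maketitle

\section{Introduction}

Let $m$ be odd and let $a$ be a non-zero integer such that, for each prime $p\mid m$, the exponent $v_p(a)$ is prime to $p$ or divisible by $p^{v_p(m)}$. Viviani \cite{viv} found the ramification groups of all the completions of $\Q(\z_m,\sqrt[m]{a})/\Q$, and deduced formulas for Artin conductors and discriminants. We give a new proof of these results under the same hypotheses.

The problem reduces to the fields $\Q_p(\z_{p^r},\sqrt[p^s]{b})$ with $s\leq r$ and $v_p(b^p-b)=1$, whose Galois group over $\Q_p$ is $G=\Z/p^s\Z\rtimes(\Z/p^r\Z)^*$. Viviani's two main theorems \cite[Theorems 5.8 and 6.5]{viv} treat the cases $p\nmid b$ and $p\mid b$. Together they amount to the formula
\begin{equation}\label{main}
G^u=\Bigl\{(x,\sigma)\;:\;v_p(x)+v_p(b)+\frac1{p-1}\geq u,\quad v_p(\sigma-1)\geq u\Bigr\}\qquad(u\geq0).
\end{equation}

We know of two earlier approaches to these groups. The first cuts the extension into steps of degree $p$, finds the break of each step, and assembles the steps by induction. Viviani constructs a uniformizer for each step and then carries out two nested inductions. Obus \cite{obus} follows a similar path and reaches the prime $2$. Plessis \cite{ple} replaces the uniformizers by a theorem of Hecke and allows several radicals. The second approach starts from the conductors of the abelian extensions $\Q_p(\z_{p^r},\sqrt[p^r]{a})/\Q_p(\z_{p^r})$ and rests on local class field theory. These conductors were obtained from explicit reciprocity laws by Coleman and McCallum \cite{cm} and by Sharifi \cite{sha2}, and from the Galois module structure of $\Q_p(\z_{p^r})^*$ by Sharifi \cite{sha3}. The passage from conductors to ramification groups is made in \cite{sha1}.

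Our method has two steps. Conjugation by the element $(0,2)$ shows that a normal subgroup of $G$ is the product of its two projections (Lemma \ref{box}). So $G^u$ is known as soon as we know the orbits of $\z_{p^r}$ and of $\sqrt[p^s]{b}$ under it. The first orbit is classical. Herbrand's theorem expresses the second through the distances between the roots of $X^{p^s}-b$, and a one-line sum gives \eqref{main} (Theorem \ref{ram}). Three comments are in order.

(1) The proof uses no induction, no tower of intermediate fields and no class field theory, and it does not distinguish $p\nmid b$ from $p\mid b$. It also yields the Galois group and the total ramification, for which \cite{viv} appeals to a theorem of Schinzel.

(2) The tools are old, and our contribution is their combination. Herbrand's theorem for non-normal extensions can be found in the appendix of \cite{del}; we include a proof, adapted from \cite[Chapter IV]{ser}. Its use for the fields obtained by adjoining a $p^s$-th root of a uniformizer is familiar in $p$-adic Hodge theory (compare \cite{cl}). Taking a commutator with a homothety is the device behind Sah's lemma in Kummer theory. The normality of $G^u$ is also used by Obus \cite[Proposition 1.3]{obus}, to recover the filtration from the conductors of all the normal subextensions.

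(3) The hypothesis on $v_p(a)$ serves to make $\Z_p[\sqrt[p^s]{b}]$ integrally closed. We do not try to remove it; the approach of \cite{cm,sha2} does not need it.

Section 2 describes the Galois group and its normal subgroups, and Section 3 recalls Herbrand's theorem. Section 4 passes from the global extension to the local one. In Section 5 we prove \eqref{main}, using only Sections 2 and 3, and convert it to the lower numbering. The last section derives the conductors and the discriminant.

\section{The Galois group of $X^n-b$ and its normal subgroups}

\begin{nota}
Let $m$ be odd and $n\mid m$. We put $C(n)=\Z/n\Z$ and $U(m)=(\Z/m\Z)^*$. The group $C(n)\rtimes U(m)$ consists of the pairs $(x,\sigma)$, with the product $(x,\sigma)(y,\tau)=(x+\sigma y,\sigma\tau)$. The \emph{projections} of a subset are the set of its first coordinates and the set of its second coordinates. Euler's function is denoted by $\phi$.
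\end{nota}

\begin{lem}\label{box}
A subgroup $N$ of $C(n)\rtimes U(m)$ which is normalized by $(0,2)$ is the cartesian product of its projections.
\end{lem}

\begin{proof}
If $(x,\sigma)\in N$, then $N$ contains
$$(0,2)(x,\sigma)(0,2)^{-1}=(2x,\sigma)=(x,1)(x,\sigma).$$
So it contains $(x,1)$, and also $(0,\sigma)=(x,1)^{-1}(x,\sigma)$. Therefore, if $(x,\sigma)$ and $(y,\tau)$ lie in $N$, so does $(x,1)(0,\tau)=(x,\tau)$.
\end{proof}

A first application is to the Galois group itself.

\begin{pro}\label{gal}
Let $K$ be a field of characteristic $0$ with $[K(\z_m):K]=\phi(m)$, let $b\in K^*$ be such that $X^n-b$ is irreducible over $K$, and let $\alpha^n=b$. Then the rule
$$g\longmapsto(x,\sigma),\qquad\text{where}\quad g\alpha=\z_n^x\alpha,\quad g\z_m=\z_m^\sigma,$$
identifies $\Gal(K(\z_m,\alpha)/K)$ with $C(n)\rtimes U(m)$.
\end{pro}

\begin{proof}
The rule is an injective homomorphism, and by hypothesis the projections of its image are $C(n)$ and $U(m)$. In particular some $g$ is sent to a pair $(x,2)$. This $g$ fixes the root $\z_n^{-x}\alpha$. Surjectivity is a statement about the degree of $K(\z_m,\alpha)$, so we may replace $\alpha$ by that root. The image then contains $(0,2)$, and it is the whole group by Lemma \ref{box}.
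\end{proof}

\section{Orbits of the ramification groups}

From now on $v$ is the valuation of $\overline{\Q}_p$ with $v(p)=1$. Let $L/\Q_p$ be any finite Galois extension, with group $G$ and ramification index $e$. Its ring of integers has the form $\Z_p[\theta]$ \cite[Chapter III, Proposition 12]{ser}. For $g\in G$, a subgroup $H$ and $0\leq t\leq\infty$, put
$$\delta(g)=v(g\theta-\theta),\qquad \Phi_H(t)=\sum_{h\in H}\min\{t,\delta(h)\}.$$
The function $\Phi_H$ is an increasing bijection of $[0,\infty]$. The ramification groups, in the lower and in the upper numbering, are the normal subgroups
\begin{equation}\label{def}
\{g\in G:\delta(g)\geq t\}=G_{et-1}=G^{\Phi_G(t)-1}
\end{equation}
(see \cite[Chapter IV, \S3, Lemma 3]{ser}). Their action on a subfield, normal or not, can be read inside that subfield.

\begin{pro}[Herbrand]\label{her}
Let $\alpha\in L$ be such that $\Z_p[\alpha]$ is the ring of integers of $\Q_p(\alpha)$, and let $u\geq0$. A conjugate $\alpha'$ of $\alpha$ lies in the orbit $G^u\alpha$ if and only if
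$$u+1\leq\sum_{\beta\in G\alpha}\min\{v(\alpha'-\alpha),v(\beta-\alpha)\}.$$
\end{pro}

\begin{proof}
Let $H$ be the stabilizer of $\alpha$. We first repeat Tate's argument for the identity
\begin{equation}\label{tate}
v(g\alpha-\alpha)=\sum_{h\in H}\delta(gh).
\end{equation}
The right side is the valuation of $(gP)(\theta)$, where $P=\prod_{h\in H}(X-h\theta)$ is the minimal polynomial of $\theta$ over $\Q_p(\alpha)$. As $P$ has coefficients in $\Z_p[\alpha]$, the element $g\alpha-\alpha$ divides $gP-P$, hence it divides $(gP)(\theta)$. Conversely, write $\alpha=Q(\theta)$ with $Q\in\Z_p[X]$. Then $P$ divides $Q-\alpha$, so $gP$ divides $Q-g\alpha$, and $(gP)(\theta)$ divides $\alpha-g\alpha$. This proves \eqref{tate}.

In each coset $gH$ choose an element with the largest value of $\delta$, and let $R$ be the set of these representatives. Since the sets \eqref{def} are subgroups, this choice gives $\delta(gh)=\min\{\delta(g),\delta(h)\}$ for $g\in R$ and $h\in H$. So \eqref{tate} reads $v(g\alpha-\alpha)=\Phi_H(\delta(g))$ for $g\in R$, and
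$$\Phi_G(t)=\sum_{g\in R}\Phi_H\bigl(\min\{t,\delta(g)\}\bigr)=\sum_{\beta\in G\alpha}\min\{\Phi_H(t),v(\beta-\alpha)\}.$$
Write $\alpha'=g'\alpha$ with $g'\in R$. By the choice of $R$, we have $\alpha'\in G^u\alpha$ exactly when $g'\in G^u$, that is, when $u+1\leq\Phi_G(\delta(g'))$. Now take $t=\delta(g')$ in the last display.
\end{proof}

\section{Reduction to a local extension with prime power exponent}

Let $m$ and $a$ be as in the introduction. Fix a prime $p$ and write $m=p^rm'$ with $p\nmid m'$. The completions of $\Q(\z_m,\sqrt[m]{a})$ above $p$ are isomorphic to
$$M=L(\z_{m'},\sqrt[m']{a}),\qquad\text{where}\quad L=\Q_p(\z_{p^r},\sqrt[p^r]{a}).$$
We first remove the tame part.

\begin{pro}\label{tame}
If $e$ is the ramification index of $L/\Q_p$, that of $M/\Q_p$ is $\lcm\bigl(e,m'/(m',v(a))\bigr)$. For $u>0$, restriction is an isomorphism from $\Gal(M/\Q_p)^u$ onto $\Gal(L/\Q_p)^u$.
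\end{pro}

\begin{proof}
The maximal unramified extension $L^{ur}$ of $L$ contains all the $m'$-th roots of the units of $L$. Hence $ML^{ur}=L^{ur}(\pi^{ev(a)/m'})$ for a uniformizer $\pi$ of $L$, and $e(M/L)$ is the denominator of the fraction $ev(a)/m'$ in lowest terms. This gives the first assertion. The restriction map is onto because the upper numbering passes to quotients \cite[Chapter IV, Proposition 14]{ser}. For $u>0$ its kernel is a $p$-subgroup of the inertia group of $M/L$, and this inertia group has order prime to $p$.
\end{proof}

This settles the primes $p\nmid m$. For the others we normalize the radicand.

\begin{pro}\label{norm}
Let $r\geq1$. Then $L=\Q_p(\z_{p^r},\sqrt[p^s]{b})$ for some $b\in\Z_p$ with $v(b^p-b)=1$, where:
\begin{enumerate}
\item if $p\nmid v(a)$, then $v(b)=1$ and $s=r$;
\item if $p^r\mid v(a)$, then $v(b)=0$ and $s=\max\{0,r+1-v(c-1)\}$, with $c=(a/p^{v(a)})^{p-1}$.
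\end{enumerate}
\end{pro}

\begin{proof}
The field $L$ depends only on the subgroup generated by $a$ in $\Q_p^*/(\Q_p^*)^{p^r}$. In case (1), solve $iv(a)+jp^r=1$ and take $b=a^ip^{jp^r}$. In case (2), that subgroup is also generated by $c\in1+p\Z_p$. As $p$ is odd, the $p$-th power maps $1+p^j\Z_p$ onto $1+p^{j+1}\Z_p$ for every $j\geq1$. So if $s>0$ we have $c=b^{p^{r-s}}$ with $v(b-1)=1$, and then $v(b^p-b)=1$. If $s=0$, then $c$ is a $p^r$-th power and $b=1+p$ will do.
\end{proof}

\section{$\Q_p(\z_{p^r},\sqrt[p^s]{b})/\Q_p$ when $v(b^p-b)=1$}

\begin{nota}
In the rest of the paper $p$ is odd, $r\geq1$, $0\leq s\leq r$, and $b\in\Z_p$ satisfies $v(b^p-b)=1$. We put $\eps=v(b)$; thus either $\eps=1$, or $\eps=0$ and $v(b^{p-1}-1)=1$. Further
$$\alpha=\sqrt[p^s]{b},\qquad L=\Q_p(\z_{p^r},\alpha),\qquad C=C(p^s),\qquad U=U(p^r).$$
The valuation of a non-zero residue class modulo a power of $p$ is that of any representative, and the zero class has valuation $\infty$. We write $U^j=\{\sigma\in U:v(\sigma-1)\geq j\}$.
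\end{nota}

\begin{teo}\label{ram}
The extension $L/\Q_p$ is totally ramified, with Galois group $G=C\rtimes U$. For every real $u\geq0$,
$$G^u=\Bigl\{(x,\sigma)\;:\;v(x)+\eps+\frac1{p-1}\geq u,\quad v(\sigma-1)\geq u\Bigr\}.$$
\end{teo}

\begin{proof}
For $s\geq1$ the polynomial $(X+b)^{p^s}-b$ is Eisenstein: it is congruent to $X^{p^s}$ modulo $p$, and its constant term is congruent to $b^p-b$ modulo $p^2$. So $X^{p^s}-b$ is irreducible, and $\Z_p[\alpha]=\Z_p[\alpha-b]$ is the ring of integers of $\Q_p(\alpha)$. Both facts are trivial for $s=0$. Proposition \ref{gal} now gives $G=C\rtimes U$.

Being normal, $G^u$ is the product of its projections (Lemma \ref{box}). The second projection is $\Gal(\Q_p(\z_{p^r})/\Q_p)^u$, which is $\{\sigma:v(\sigma-1)\geq u\}$ \cite[Chapter IV, Propositions 14 and 18]{ser}.

The first projection consists of the $x$ with $\z_{p^s}^x\alpha\in G^u\alpha$. Let $x\neq0$, so that $\z_{p^s}^x$ has order $p^j$ with $j=s-v(x)\geq1$. If $\eta$ is a root of unity of order $p^k>1$, then $v(\eta\alpha-\alpha)=\eps/p^s+1/\phi(p^k)$. We evaluate the sum of Proposition \ref{her} for $\alpha'=\z_{p^s}^x\alpha$, separating the $p^j$ conjugates $\eta\alpha$ with $\eta^{p^j}=1$ from the others:
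$$p^s\cdot\frac{\eps}{p^s}+\frac{p^j}{\phi(p^j)}+\sum_{k=j+1}^{s}\frac{\phi(p^k)}{\phi(p^k)}=\eps+1+\frac1{p-1}+v(x).$$
Hence $x$ is in the first projection if and only if $u\leq v(x)+\eps+\frac1{p-1}$. This proves the formula. For $u=0$ it says that the inertia group is all of $G$.
\end{proof}

The upper breaks are therefore the integers $0,\dots,r-1$ and the numbers $\eps+i+\frac1{p-1}$ with $0\leq i<s$. The lower numbering follows from $G^u=G_{\psi(u)}$, where $\psi(u)=\int_0^u[G:G^w]\,dw$.

\begin{cor}\label{low}
We have $G^0=G_0=G$, and the following table holds whenever $u\leq r$:
$$\renewcommand{\arraystretch}{2.2}
\begin{array}{ll|l|l}
u& &G^u&\psi(u)+1\\ \hline
\eps+i&(0\leq i\leq s)&p^iC\rtimes U^{\eps+i}&p^\eps\,\dfrac{(p-1)p^{2i}+2}{p+1}\\
\eps+i+\frac1{p-1}&(0\leq i<s)&p^iC\rtimes U^{\eps+i+1}&2p^\eps\,\dfrac{p^{2i+1}+1}{p+1}\\
\eps+s+j&(j\geq0)&U^{\eps+s+j}&p^{2s+\eps+j}-2p^\eps\,\dfrac{p^{2s}-1}{p+1}
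\end{array}$$
A break larger than $r$ occurs only when $\eps=1$ and $s=r$. It is $u=r+\frac1{p-1}$, and there
$$G^u=p^{r-1}C,\qquad\psi(u)+1=\frac{p^{2r}+p^{2r-2}+2p}{p+1}.$$
\end{cor}

\begin{proof}
The groups are read from the theorem. The index $[G:G^w]$ is $p-1$ for $0<w\leq\eps$, so $\psi(\eps)+1=p^\eps$. For $\eps<w\leq r$ it is
$$\begin{cases}
(p-1)p^{2i+\eps}&\text{if }\ i<w-\eps\leq i+\frac1{p-1},\quad 0\leq i<s,\\
(p-1)p^{2i+1+\eps}&\text{if }\ i+\frac1{p-1}<w-\eps\leq i+1,\quad 0\leq i<s,\\
(p-1)p^{2s+j+\eps}&\text{if }\ s+j<w-\eps\leq s+j+1,\quad j\geq0.
\end{cases}$$
On these intervals $\psi$ increases by $p^{2i+\eps}$, by $(p-2)p^{2i+1+\eps}$ and by $(p-1)p^{2s+j+\eps}$, and these are the differences between the corresponding entries of the table. If $\eps=1$ and $s=r$, the index is $(p-1)p^{2r-2}$ for $r<w\leq r+\frac1{p-1}$, which adds $p^{2r-2}$ to $\psi(r)$.
\end{proof}

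\begin{oss}
For $\eps=0$ this is \cite[Theorem 5.8]{viv}, and for $\eps=1$ it is \cite[Theorem 6.5 and Corollary 6.10]{viv}. In the arXiv text of that corollary, the lower index of $G^{i+1}$ is printed as $(p-1)(p^{2i}+1)/(p+1)$, which is not always an integer. The table shows that the exponent should be $2i+1$.
\end{oss}

\section{Artin conductors and the discriminant}

We begin by listing the characters of $G=C\rtimes U$. For $0\leq k\leq s$, the characters of $C$ of order $p^k$ form one orbit under $U$, with stabilizer $U^k$; let $\lambda_k$ be one of them. By the method of little groups \cite[\S8.2, Proposition 25]{rep}, the irreducible characters of $G$ are, without repetition,
$$\chi_{k,\omega}=\Ind_{C\rtimes U^k}^{G}(\lambda_k\,\omega),\qquad 0\leq k\leq s,\quad\omega\text{ a character of }U^k.$$
The degree of $\chi_{k,\omega}$ is $\phi(p^k)$. Let $\rho$ be the least integer $\geq k$ such that $\omega$ is trivial on $U^\rho$. In the terminology of \cite{viv}, $k$ is the level and $\rho$ is the primitive degree.

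\begin{teo}\label{art}
The local Artin conductor of $\chi_{k,\omega}$ is
$$f(\chi_{k,\omega})=\begin{cases}
\rho&\text{if }k=0,\\
p^{k-1}(p-1)\max\bigl\{\rho,\;k+\eps+\frac1{p-1}\bigr\}&\text{if }k\geq1.
\end{cases}$$
\end{teo}

\begin{proof}
We may assume that $\chi=\chi_{k,\omega}$ is not trivial; let $V$ be its representation. In the upper numbering the definition of the conductor reads $f(\chi)=\int_{-1}^{\infty}\codim V^{G^u}du$. Since $G^u$ is normal, $V^{G^u}$ is $0$ or $V$. So $f(\chi)=\chi(1)(1+u_\chi)$, where $u_\chi$ is the largest $u$ for which $G^u$ acts non-trivially.

The restriction of $\chi$ to $C$ is the sum of the characters of order $p^k$, so $p^iC$ acts trivially exactly when $i\geq k$. Its restriction to $U$ is $\Ind_{U^k}^U\omega$, whose kernel is $\ker\omega$, so $U^j$ acts trivially exactly when $j\geq\rho$. By Theorem \ref{ram}, $u_\chi=\rho-1$ if $k=0$, and $u_\chi=\max\{\rho-1,\,k-1+\eps+\frac1{p-1}\}$ if $k\geq1$.
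\end{proof}

The two values of $\eps$ give \cite[Corollaries 5.14 and 6.12]{viv}. For the discriminant there is no need to sum over the characters, since one value of $\psi$ suffices.

\begin{teo}\label{disc}
The discriminant $d$ of $L/\Q_p$ has valuation
$$v(d)=\begin{cases}
p^s\bigl[rp^r-(r+1)p^{r-1}\bigr]+2p^\eps\,\dfrac{p^{2s}-1}{p+1}&\text{if }s+\eps\leq r,\\[3mm]
r(p-1)p^{2r-1}+\dfrac{p^{2r+1}-p^{2r-2}-2p}{p+1}&\text{if }\eps=1\text{ and }s=r.
\end{cases}$$
\end{teo}

\begin{proof}
In the notation of Section 3, $v(d)=|G|\sum_{g\neq1}\delta(g)$. Let $u$ be at least the last upper break, and define $t$ by $\Phi_G(t)=u+1$. By \eqref{def} we have $|G|\,t=\psi(u)+1$, and $\delta(g)\leq t$ for all $g\neq1$. Hence $u+1=t+\sum_{g\neq1}\delta(g)$, that is
$$v(d)=|G|(u+1)-(\psi(u)+1),\qquad\text{with }|G|=(p-1)p^{r+s-1}.$$
Take $u=r$ in the first case and $u=r+\frac1{p-1}$ in the second, and insert the value of $\psi(u)+1$ from Corollary \ref{low}.
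\end{proof}

Finally we return to the global field.

\begin{cor}
Let $X^{p^r}-a$ be irreducible over $\Q$, with $p\nmid v(a)$ or $p^r\mid v(a)$, and take $s$ and $b$ from Proposition \ref{norm}. Then $\Q(\z_{p^r},\sqrt[p^r]{a})$ has $p^{r-s}$ primes above $p$, and the exponent of $p$ in its discriminant is $p^{r-s}v(d)$.
\end{cor}

\begin{proof}
The field has degree $p^r\phi(p^r)$ by Proposition \ref{gal}. Each of its completions above $p$ is isomorphic to $L$, of degree $p^s\phi(p^r)$, and contributes $v(d)$ to the exponent.
\end{proof}

The last two statements contain \cite[Theorem 5.15, Corollary 5.17 and Theorem 6.13]{viv}.

\end{document}
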